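\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill $\square$\vskip .2cm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{A short proof of diffusive variance for a tagged particle in
asymmetric zero-range dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tagged particle in an equilibrium zero-range process on $\Z^d$
whose finite-range jump law has nonzero mean. Sethuraman proved that the
variance of its position is $O(t)$ when $d=1$, and when $d\geq3$ under a
spectral gap hypothesis. We give a short proof which covers every $d\geq1$,
including $d=2$, and needs no such hypothesis. It follows one weighted
particle count, compensating the untagged jumps forward in time and the tagged
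jumps backward in time. The drift is used only through the transience of a
single random walk.
\end{abstract}

\noindent{\sl Abbreviated title}: Diffusive variance in zero-range dynamics.\\
{\sl AMS subject classifications}: Primary 60K35; secondary 60G44.

\section{Introduction and Results}

In Spitzer's zero-range process \cite{Spitzer}, particles hop on $\Z^d$ and
interact only with those sharing their site. At rate $g(k)p(j)$, a site holding
$k$ particles chooses one of them uniformly and moves it by $j$. We keep the
standing assumptions of \cite{S}. The rate satisfies
\[
g(0)=0,\qquad g(k)>0\ \ (k\geq1),\qquad |g(k+1)-g(k)|\leq K,\qquad
\liminf_{k\to\infty}g(k)>0,
\]
and $p$ is a finitely supported probability on $\Z^d$ with irreducible
symmetrization. After a linear change of time we may suppose $p(0)=0$.

Tag a particle, and let $x(t)$ be its position, with $x(0)=0$. Let $\zeta_i(t)$
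be the number of \emph{untagged} particles at $x(t)+i$. The reference process
of \cite{S} is then $\zeta(t)+\delta_0$, where $\delta_i$ is the indicator of
site $i$. Put
\[
c(\zeta)=\frac{g(\zeta_0+1)}{\zeta_0+1}\in(0,K],\qquad
u_0(\zeta)=c(\zeta)\zeta_0,\qquad u_i(\zeta)=g(\zeta_i)\quad(i\neq0),
\]
and $(\tau_j\zeta)_i=\zeta_{i+j}$. There are two kinds of transitions:
\[
\begin{array}{lll}
\mbox{untagged jumps,}&\zeta\to\zeta-\delta_i+\delta_{i+j},
 &\mbox{at rate }p(j)u_i(\zeta);\\[2pt]
j\mbox{-shifts,}&(x,\zeta)\to(x+j,\tau_j\zeta),&\mbox{at rate }p(j)c(\zeta).
\end{array}
\]
Let $N_{i,j}(t)$ and $N_j(t)$ count these transitions up to time $t$. From the
construction of the process (see \cite{Andjel,Saada,Sext}) we use only that it
is strong Markov with right-continuous paths, that transitions occur one at a
time, and that
\[
M_{i,j}(t)=N_{i,j}(t)-p(j)\int_0^tu_i(\zeta(s))\,ds,\qquad
M_j(t)=N_j(t)-p(j)\int_0^tc(\zeta(s))\,ds
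\]
are martingales. As they have no common jumps, they are orthogonal.

Fix $0<\alpha<\liminf g(k)$. Let $\mu$ be the probability on $\{0,1,\dots\}$
with $\mu(k)$ proportional to $\alpha^k/(g(1)\cdots g(k))$. It has exponential
tails; call its mean $\rho$ and its variance $\chi$. Let $R_\alpha$ be the
product of copies of $\mu$ over $\Z^d$. The equilibrium measure $Q_\alpha$ is
the same product, except that the marginal at the origin is
$k\mapsto(k+1)\mu(k+1)/\rho$. This is the Palm measure of $R_\alpha$ with the
tagged particle removed, and it is invariant for $\zeta(t)$
\cite{Port,Saada,Sext}. We start the process from $Q_\alpha$ and write
$E_\alpha$ for expectation. Set $v=\alpha/\rho$. The relation
$g(k+1)\mu(k+1)=\alpha\mu(k)$ gives
\begin{equation}\label{palm}
c\,dQ_\alpha=v\,dR_\alpha,\qquad E_\alpha[c]=v,\qquad
E_\alpha[u_i]=\alpha\quad(i\in\Z^d).
\end{equation}

We turn to the problem and what is known about it. With $m=\sum_jjp(j)$, the
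position $x(t)=\sum_jjN_j(t)$ has mean $vmt$, and
\begin{equation}\label{decomp}
x(t)-vmt=\sum_jjM_j(t)+mA(t),\qquad
A(t)=\int_0^t\big(c(\zeta(s))-v\big)\,ds .
\end{equation}
The law of large numbers, and an invariance principle in the martingale case
$m=0$, are in \cite{Saada,Sext}. When $m\neq0$ one has to control $A(t)$.
Sethuraman \cite{S} showed that
\[
V(t)=E_\alpha\big[\,|x(t)-E_\alpha[x(t)]|^2\,\big]
\]
is always at least $vt\sum_j|j|^2p(j)$. His main result
\cite[Theorem 2]{S} is the matching bound $V(t)\leq Ct$. It is proved there in
$d=1$, and in $d\geq3$ under a hypothesis (SP): the inverse spectral gap of the
symmetrized dynamics in a cube of radius $n$ has second moment $O(n^4)$. We
prove the bound without these restrictions.

\begin{theorem}\label{main}
Let $d\geq1$ and $m\neq0$. Let $G$ be the expected number of visits to the
origin of the discrete-time random walk with step law $p$ started there. Then
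$G<\infty$, and there is a constant $C$, depending only on $g$ and $\alpha$,
such that for all $t\geq0$,
\[
V(t)\ \leq\ \Big(2v\sum_j|j|^2p(j)+C\,G\,|m|^2\Big)\,t .
\]
\end{theorem}

To our knowledge, the case $d=2$ and the removal of (SP) are new. The paper
\cite{S} also applies its variance bound to obtain an invariance principle for
certain totally asymmetric systems on $\Z$; we do not revisit that application.
For exclusion with a drift, tagged particle fluctuations are treated in
\cite{Kipnis86,SVY}, and variance bounds in $d\leq2$ in \cite{Sexcl}.

The proof in \cite{S} reduces the problem to variational formulas for
resolvents, and then estimates a list of error terms in $H_{-1}$ norms. It
treats $d=1$ and $d\geq3$ separately, the latter by adapting a theorem of
\cite{SX}. Here these steps are replaced by one pathwise identity,
(\ref{identity}) below, whose four terms are bounded directly in $L^2$.

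Several ingredients come from earlier work. From \cite{S} we take the reduction
(\ref{decomp}) and the idea of a linear function of the occupation numbers cut
off at scale $t$. The shift invariance of $c\,dQ_\alpha$ is also used there.
Green function weights are a familiar tool for occupation times, as in Kipnis
\cite{Kipnis87}. Combining forward and backward martingales goes back to Lyons
and Zheng \cite{LZ}, and is used for asymmetric exclusion in \cite{SVY}. What we
add is to compensate the two kinds of transitions in opposite directions of
time. Both then act on the weights through the same random walk operator, and
their contributions at the origin cancel exactly.

Theorem \ref{main} is proved in section 2, using two short lemmas which are
verified in subsection 2.1.

\section{Proof of Theorem \ref{main}}

For a finitely supported $a:\Z^d\to\mathbb R$, write $\|a\|^2=\sum_ia_i^2$ and
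\[
(Pa)_i=\sum_jp(j)a_{i+j},\qquad \En(a)=\sum_{i,j}p(j)(a_{i+j}-a_i)^2 .
\]
The first lemma concerns the random walk alone, and supplies the weights.

\begin{lemma}\label{walk}
If $m\neq0$, then $1\leq G<\infty$, and for each integer $n\geq1$ there are
finitely supported $a,r:\Z^d\to\mathbb R$ with $Pa-a=r-\delta_0$,
$\sum_ir_i=1$, and
\[
\|a\|^2\leq Gn,\qquad \En(a)\leq2G,\qquad \|r\|^2\leq G/n .
\]
\end{lemma}

The second says that the usual isometry for integrals against $M_j$ remains
true when the integrand is evaluated just \emph{after} each shift. Integrals
against $N_j$ and $M_j$ are pathwise Stieltjes integrals over $(0,t]$.

\begin{lemma}\label{back}
For $j$ in the support of $p$, let $f_j$ be a linear function of finitely many
coordinates of $\zeta$, and set $Y(t)=\sum_j\int_0^tf_j(\zeta(s))\,dM_j(s)$. Then
\[
E_\alpha[Y(t)^2]=vt\sum_jp(j)E_{R_\alpha}[f_j^2].
\]
\end{lemma}

{\it Proof of Theorem \ref{main}.} Constants $C$ depend only on $g$ and
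$\alpha$. The martingale in (\ref{decomp}) has second moment
$vt\sum_j|j|^2p(j)$, so it is enough to show $E_\alpha[A(t)^2]\leq CGt$. For
$t<1$ this follows from $|A(t)|\leq Kt$. Fix $t\geq1$, and take $a,r$ from
Lemma \ref{walk} with $n=\lceil t\rceil$.

\vskip .1cm
(1) We follow the weighted count $\phi(\zeta)=\sum_ia_i\zeta_i$ along the path.
An untagged jump from $i$ to $i+j$ changes it by $a_{i+j}-a_i$. A $j$-shift
which \emph{ends} in $\zeta$ changes it by
\[
\phi(\zeta)-\phi(\tau_{-j}\zeta)=-f_j(\zeta),\qquad\mbox{where}\quad
f_j(\zeta)=\sum_i(a_{i+j}-a_i)\zeta_i .
\]
Almost surely, only finitely many transitions affect $\phi$ up to time $t$, so
\[
\phi(\zeta(t))-\phi(\zeta(0))
=\sum_{i,j}(a_{i+j}-a_i)N_{i,j}(t)-\sum_j\int_0^tf_j(\zeta(s))\,dN_j(s).
\]
Let $X(t)=\sum_{i,j}(a_{i+j}-a_i)M_{i,j}(t)$, let $Y(t)$ be as in
Lemma \ref{back}, and put $w_i=u_i-c\,\zeta_i$. Splitting each counting process
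into its martingale and its compensator gives
\begin{equation}\label{count}
\phi(\zeta(t))-\phi(\zeta(0))
=X(t)-Y(t)+\int_0^t\sum_i(Pa-a)_i\,w_i(\zeta(s))\,ds .
\end{equation}

(2) Particles at the same site jump at the same rate, which is to say $w_0=0$.
The term $\delta_0$ in $Pa-a=r-\delta_0$ therefore drops out of (\ref{count}).
Define
\[
z_i=w_i+\rho(c-v)=(u_i-\alpha)-c\,(\zeta_i-\rho).
\]
Since $\sum_ir_i=1$, we have $\sum_ir_iw_i=\sum_ir_iz_i-\rho(c-v)$, and
(\ref{count}) becomes
\begin{equation}\label{identity}
\rho A(t)=\big[\phi(\zeta(0))-\phi(\zeta(t))\big]+X(t)-Y(t)
+\int_0^t\sum_ir_iz_i(\zeta(s))\,ds .
\end{equation}

(3) We bound the second moments of the four terms. By stationarity, and because
$Q_\alpha$ is a product measure, that of the first is at most
$4\,{\rm Var}_{Q_\alpha}(\phi)\leq C\|a\|^2$.

Orthogonality of the $M_{i,j}$ and (\ref{palm}) give
$E_\alpha[X(t)^2]=\alpha t\,\En(a)$.

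The coefficients of $f_j$ sum to zero, so
$E_{R_\alpha}[f_j^2]=\chi\sum_i(a_{i+j}-a_i)^2$. Hence Lemma \ref{back} gives
$E_\alpha[Y(t)^2]=v\chi t\,\En(a)$.

Finally, $z_i$ depends only on $\zeta_0$ and $\zeta_i$, and for $i\neq0$ it has
conditional mean zero given $\{\zeta_k:k\neq i\}$. Thus the $z_i$, $i\in\Z^d$,
are orthogonal in $L^2(Q_\alpha)$, and $E_\alpha[z_i^2]\leq C$. By the Schwarz
inequality and stationarity, the last term has second moment at most
$Ct^2\|r\|^2$.

Altogether, since $t\leq n\leq2t$,
\[
E_\alpha[A(t)^2]\ \leq\ C\big(\|a\|^2+t\,\En(a)+t^2\|r\|^2\big)
\ \leq\ CG\big(n+2t+t^2/n\big)\ \leq\ 5CGt .
\]
\qed

\subsection{Two Estimates}

It remains to verify the lemmas.

\vskip .2cm
{\bf 2.1.1 Proof of Lemma \ref{walk}.} Let $S_k$ be the walk with step law $p$
and $S_0=0$. Since $S_k/k\to m\neq0$ almost surely, the walk is transient, and
$1\leq G<\infty$. Let $q_k(i)$ be the probability that $i+S_k=0$. Each $q_k$ is
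a finitely supported probability on $\Z^d$, with $q_0=\delta_0$ and
$Pq_k=q_{k+1}$. Stopping the walk from $i$ when it first hits the origin shows
that $\sum_{k\geq0}q_k(i)\leq G$. Take
\[
a=\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)q_k,\qquad r=\frac1n\sum_{k=1}^nq_k .
\]
Then $Pa-a=r-\delta_0$. From $0\leq a_i\leq G$ and $\sum_ia_i\leq n$ we get
$\|a\|^2\leq Gn$. From $0\leq r_i\leq G/n$ and $\sum_ir_i=1$ we get
$\|r\|^2\leq G/n$. Expanding the square,
\[
\En(a)=2\sum_ia_i(a-Pa)_i=2a_0-2\sum_ia_ir_i\leq2G .
\]
\qed

{\bf 2.1.2 Proof of Lemma \ref{back}.} The reason for the lemma is that, with
time reversed, the integrand is predictable and $Y$ is a martingale. We give a
direct argument, which does not require the reversed process.

At a $j$-shift we have $\zeta(s)=\tau_j\zeta(s-)$. Hence, for measurable
$H(s,\zeta)\geq0$,
\begin{align}
E_\alpha\int_0^tH(s,\zeta(s))\,dN_j(s)
&=p(j)\int_0^tE_\alpha\big[c(\zeta)H(s,\tau_j\zeta)\big]\,ds\nonumber\\
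&=p(j)\int_0^tE_\alpha\big[c(\zeta)H(s,\zeta)\big]\,ds .\label{after}
\end{align}
The first equality is compensation of a predictable integrand, together with
stationarity. The second holds because $c\,dQ_\alpha=v\,dR_\alpha$ is shift
invariant. Consequently, for any signed $H$ such that (\ref{after}) is finite
for $|H|$,
\begin{equation}\label{zero}
E_\alpha\int_0^tH(s,\zeta(s))\,dM_j(s)=0 .
\end{equation}

Since $Y$ has finite variation,
\[
Y(t)^2=\sum_j\int_0^tf_j(\zeta(s))^2\,dN_j(s)
+2\sum_j\int_0^t\big(Y(t)-Y(s)\big)f_j(\zeta(s))\,dM_j(s).
\]
By (\ref{after}) and (\ref{palm}), the first sum has mean
$vt\sum_jp(j)E_{R_\alpha}[f_j^2]$. For the second, let $y(s,\zeta)$ be the mean
of $Y(s)$ for the process started at $\zeta$. Apply the Markov property, at the
shift times for the $dN_j$ part and at fixed times for the $ds$ part. Inside the
expectation, this replaces $Y(t)-Y(s)$ by $y(t-s,\zeta(s))$. The mean of the
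second sum is then zero, by (\ref{zero}) with
$H(s,\zeta)=y(t-s,\zeta)f_j(\zeta)$.

To justify these expectations, note that with absolute values inserted they are
all bounded by $E_\alpha[W^2]$, where
\[
W=\sum_j\int_0^t|f_j(\tau_j\zeta(s-))|\,dN_j(s)
+\sum_jp(j)\int_0^t(c\,|f_j|)(\zeta(s))\,ds .
\]
Here the integrands against $N_j$ are predictable, $c\leq K$, and both $f_j$ and
$f_j\circ\tau_j$ belong to $L^2(Q_\alpha)$. The ordinary martingale isometry and
the Schwarz inequality therefore give $E_\alpha[W^2]<\infty$. \qed

\vskip .2cm
We close by noting that (\ref{zero}) also recovers the lower bound of \cite{S}.
Write
\[
M_j(t)A(t)=\int_0^tA(s)\,dM_j(s)+\int_0^t\big(A(t)-A(s)\big)\,dM_j(s).
\]
The first integral is a mean-zero martingale. The second has mean zero by the
Markov property and (\ref{zero}), as above. Then (\ref{decomp}) gives
$V(t)=vt\sum_j|j|^2p(j)+|m|^2E_\alpha[A(t)^2]$. So $V(t)$ is of order exactly
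$t$ in every dimension.

\end{document}
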